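# Powder neutron scattering of dipolar spin ice: Uniqueness of the spin interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We have investigated how much of the Hamiltonian of an Ising pyrochlore is fixed by its powder-averaged magnetic scattering. No mean field approximation is made, and the dipolar sum is not truncated. One ideal pattern at any temperature determines the dipolar constant and all ten symmetry-allowed exchange constants of the first eight neighbor distances. At larger distances the powder average merges inequivalent bonds, and we give two different short-range models that it cannot distinguish at any temperature. The dipolar interaction removes this ambiguity. When it is present, one pattern at a sufficiently high temperature determines every exchange constant of an arbitrary finite range. Both determinations are stable uniformly in the grain size. For a fixed large grain and $n$ unknown constants, almost any $2n+1$ temperatures also suffice, however low they are.

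## I. Introduction

The pyrochlore oxides of Ho and Dy are Ising magnets whose low-energy states obey the ice rule [1]. Their large moments make the dipolar interaction essential, and they are described by the dipolar spin ice model [2]. Since they show no magnetic Bragg peaks in zero field, the interaction constants are usually inferred from diffuse scattering.

For Ho$_2$Sn$_2$O$_7$ this was done by Kadowaki *et al.* [3]. They fitted powder patterns to a mean field susceptibility and found the dipolar coupling $D\simeq1.4$ K to be dominant, with a nearest-neighbor exchange $J_1=1.0\pm0.5$ K. They noted that their approximation still required justification, and that enough exchange constants would reproduce any data. This matters because further-neighbor exchange, including the difference between the two kinds of third neighbors, later proved important in Dy$_2$Ti$_2$O$_7$ [4].

Whether a powder pattern fixes the interactions has since been examined numerically. Paddison [5] found that powder fits often identify bond-dependent couplings, although the sign of one coupling is lost. A recent survey by Desai, Cheng and Paddison [6] found powder data generally sufficient for isotropic exchange, and left the anisotropic case for further work. Carlisle and Frandsen [7] extracted exchange constants in real space, and cautioned that spherical averaging may hide their directional dependence.

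The exact uniqueness theorems of Henderson and his successors [8,9] require the correlation conjugate to each unknown coupling. A powder supplies only two correlations for each interatomic distance [10,11], whereas the number of inequivalent bonds of a given length is unbounded.

In this work we prove that the powder pattern of dipolar spin ice nevertheless determines exchange of any finite range. We first give a quantitative form of Henderson's argument, which holds at all temperatures and reaches the eighth neighbor distance. We then show that the remaining constants are recorded in the interference between exchange and the dipolar tail. To our knowledge this mechanism has not been described before.

## II. Model and method

### A. Hamiltonian

We set $k_{\rm B}=1$ and measure lengths in units of $a/4$, where $a$ is the cubic lattice constant. Let $\Lambda$ be the lattice generated by $(0,2,2)$, $(2,0,2)$ and $(2,2,0)$. It contains $4\mathbb Z^3$. The sites are $\mathbf d_\mu+\Lambda$, and the spins are $\mathbf S_i=\sigma_i\mathbf e_i/\sqrt3$ with $\sigma_i=\pm1$.

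| $\mu$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\mathbf d_\mu$ | $(0,0,0)$ | $(0,1,1)$ | $(1,0,1)$ | $(1,1,0)$ |
| $\mathbf e_\mu$ | $(1,1,1)$ | $(1,-1,-1)$ | $(-1,1,-1)$ | $(-1,-1,1)$ |

A grain consists of the $N$ sites in a ball of radius $L$ about the origin. Its Hamiltonian is

$$H=-\sum_{i<j}(J_{ij}+DG_{ij})\sigma_i\sigma_j,\qquad G_{ij}=\frac{2\sqrt2}{3}\,\frac{P_{ij}(\mathbf r_{ij})}{r_{ij}^5},\tag{2.1}$$

$$P_{ij}(\mathbf r)=3(\mathbf e_i\cdot\mathbf r)(\mathbf e_j\cdot\mathbf r)-(\mathbf e_i\cdot\mathbf e_j)r^2 .\tag{2.2}$$

The exchange $J$ is invariant under the space group $Fd\bar3m$ and vanishes for $r_{ij}>R$. Otherwise it is arbitrary. The Ising limit of Ref. [3] has $J_{ij}=-J_1/3$ on nearest-neighbor bonds.

We use three properties of the lattice.

1. Twice any bond vector lies in $\Lambda$.
2. Each of the 48 signed permutation matrices, which form $O_h$, extends to a symmetry of the lattice. This symmetry maps axes to axes up to a common sign.
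3. A bond vector outside $\Lambda$ joins exactly one pair of sublattices. Inversion about a site shows that all bonds with this vector have the same $J_{ij}$.

The Boltzmann weight is $\exp(\frac12\sigma\cdot K\sigma)$ with $K=(J+DG)/T$. We write $\|\cdot\|$ for the operator norm, $k=\|K\|$, and $|J|=\max|J_{ij}|$. For vectors, $|\cdot|$ is the Euclidean norm. Constants $C,c>0$ never depend on $L$ or $T$.

### B. Powder pattern

Let $\mathbf M_\perp(\mathbf Q)$ be the part of $\sum_j\mathbf S_je^{i\mathbf Q\cdot\mathbf r_j}$ perpendicular to $\mathbf Q$. The pattern $I(Q)$ is the directional average of $\langle|\mathbf M_\perp|^2\rangle/N$, that is, the intensity with the form factor removed. It is given by [10]

$$I(Q)=\tfrac23+\sum_m\left[\tfrac23a_mj_0(Q\sqrt m)+\tfrac13b_mj_2(Q\sqrt m)\right],\tag{2.3}$$

$$a_m=\frac1{3N}\sum_{r_{ij}^2=m}\mathbf e_i\cdot\mathbf e_j\langle\sigma_i\sigma_j\rangle,\qquad b_m=\frac1{3mN}\sum_{r_{ij}^2=m}P_{ij}(\mathbf r_{ij})\langle\sigma_i\sigma_j\rangle .\tag{2.4}$$

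Here $j_0$ and $j_2$ are spherical Bessel functions, and the sums run over ordered pairs. We fix any $\omega\ge4$ and compare patterns in the norm

$$\|I\|_*=\int_0^\infty(1+Q)^{-\omega}|I(Q)|\,Q^2dQ .$$

The following is a bounded form of the real-space inversion of Ref. [11]. For a smooth radial function $\phi$, put

$$\mathsf T=\nabla\nabla\phi-\nabla^2\phi=\tfrac13(3\hat{\mathbf r}\hat{\mathbf r}-1)\left(\phi''-\frac{\phi'}r\right)-\tfrac23\left(\phi''+\frac{2\phi'}r\right).$$

With $\psi=-\nabla^2\phi$, Fourier transformation gives

$$\sum_{i,j}\mathbf S_i\cdot\mathsf T(\mathbf r_{ij})\mathbf S_j=\int\frac{d^3Q}{(2\pi)^3}\,\hat\psi(Q)\,|\mathbf M_\perp(\mathbf Q)|^2 .\tag{2.5}$$

Take $\phi$ supported near $r=\sqrt m$. Since $\phi'$ and $\phi''$ can be prescribed independently there, the thermal average of Eq. (2.5) yields either $a_m$ or $b_m$. Alternatively, take $\phi=1/r$ for $r\ge1$ and constant near the origin, which yields the dipolar energy.

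In each case $\psi$ is smooth with compact support, so $\hat\psi$ decays faster than any power. Hence *each $a_m$, each $b_m$ and $\langle\sigma\cdot G\sigma\rangle/N$ is a linear functional of $I$, bounded in $\|\cdot\|_*$ and independent of $L$.*

The dipolar choice also gives $\|G\|\le C$. To see this, replace the $\sigma_i$ in Eq. (2.5) by real numbers and apply Parseval's identity in each cell of $2\pi\mathbb Z^3$.

### C. Quadratic observables

Put $h=K\sigma$, $\tau_i=\tanh h_i$ and $\chi_i=1-\tau_i^2$. For a function $F$ of the spins, define

$$\nabla_iF=\tfrac12\left(F|_{\sigma_i=1}-F|_{\sigma_i=-1}\right),\qquad\mathcal LF=\sum_i(\sigma_i-\tau_i)\nabla_iF .$$

Conditional on the other spins, $\sigma_i$ has mean $\tau_i$ and variance $\chi_i$. Therefore

$$\langle\mathcal LF\rangle=0,\qquad\langle F'\,\mathcal LF\rangle=\sum_i\langle\chi_i\nabla_iF\,\nabla_iF'\rangle .\tag{2.6}$$

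For a symmetric matrix $A$ with zero diagonal we write $F_A=\frac12\sigma\cdot A\sigma$, so that $\nabla F_A=A\sigma$.

We need one gradient estimate. Let $\|A\|\le1$, $g=A\sigma$ and $|f''|\le1$. Reversing $\sigma_l$ changes $h_i$ by $-2\sigma_lK_{il}$ and $g_i$ by $-2\sigma_lA_{il}$. Taylor's formula gives

$$\nabla_l\sum_if(h_i)g_i=\sum_i\left[K_{il}f'(h_i)g_i+A_{il}f(h_i)-2\sigma_lA_{il}K_{il}f'(h_i)+\epsilon_{il}\left(A_{il}-\tfrac12\sigma_lg_i\right)\right],$$

where $|\epsilon_{il}|\le2K_{il}^2$. The symmetric matrices $|A_{il}K_{il}|$ and $K_{il}^2$ have row sums at most $k$ and $k^2$, respectively, and $|g|\le\sqrt N$. Thus, with products of vectors taken componentwise,

$$\Big|\nabla\sum_if(h_i)g_i\Big|\le k|f'(h)g|+|f(h)|+2k|f'(h)|+3k^2\sqrt N .\tag{2.7}$$

## III. Results

Below, $I$ and $I'$ are the patterns of $(J,D)$ and $(J',D')$ for the same grain and temperature. We write $\delta J=J-J'$, $\delta D=D-D'$ and $B=K-K'$.

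### A. The first eight distances

We call an exchange *radial* if it has the form

$$J_{ij}=\alpha(r_{ij})\,\mathbf e_i\cdot\mathbf e_j+\beta(r_{ij})(\mathbf e_i\cdot\mathbf r_{ij})(\mathbf e_j\cdot\mathbf r_{ij}).$$

The inequivalent bonds starting from the origin are listed in Table I.

TABLE I. Bond types of the first nine distances.

| $m=r^2$ | Representatives |
|---|---|
| 2 | $(0,1,1)$ |
| 6 | $(2,1,-1)$ |
| 8 | $(2,2,0)$, $(2,-2,0)$ |
| 10 | $(0,3,-1)$ |
| 14 | $(2,3,1)$ |
| 16 | $(4,0,0)$ |
| 18 | $(0,3,3)$, $(4,1,1)$ |
| 22 | $(2,-3,3)$ |
| 24 | $(4,2,2)$, $(4,2,-2)$, $(4,-2,-2)$ |

The product $\mathbf e_i\cdot\mathbf e_j$ is nonzero and constant on each shell of the table. The product $(\mathbf e_i\cdot\mathbf r)(\mathbf e_j\cdot\mathbf r)$ takes the values $16$ and $0$ at $m=8$, and $-36$ and $12$ at $m=18$. Every symmetric exchange on the ten bond types with $m\le22$ is therefore radial.

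**Result 1.** *Let $J,J'$ be radial with range at most $R$, and let $|J|,|J'|,|D|,|D'|\le M$. For $L\ge L_0(R)$ and every $T>0$,*

$$|\delta J|+|\delta D|\le C\,Te^{CM/T}\,\|I-I'\|_* ,\tag{3.1}$$

*where $C$ depends only on $R$ and $\omega$.*

To prove this, put $\Delta=(|\delta J|+|\delta D|)/T$, so that $\|B\|\le C\Delta$. Since $\delta J$ is radial, $\langle F_B\rangle/N$ is a combination of the functionals of Sec. II B with coefficients $O(\Delta)$. Interpolating along $K'+sB$, we obtain

$$\int_0^1{\rm Var}_s(F_B)\,ds=\langle F_B\rangle-\langle F_B\rangle'\le CN\Delta\,\|I-I'\|_* .\tag{3.2}$$

We now bound the variance from below at any point of this segment. Let $g=B\sigma$ and $\mathcal E=\sum_i\langle\chi_ig_i^2\rangle=\langle F_B\,\mathcal LF_B\rangle$. We have $\mathcal LF_B=2F_B-\sum_i\tau_ig_i$. Equations (2.6) and (2.7) with $f=\tanh$ give $\langle(\mathcal LF_B)^2\rangle\le C(1+k)^2N\Delta^2$. By the Schwarz inequality,

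$$ {\rm Var}(F_B)\ge\frac{\mathcal E^2}{C(1+k)^2N\Delta^2}.\tag{3.3}$$

Consider the bond types of length at most $R$, together with one longer type on which $G\ne0$. The values of $B$ on these types determine $\delta J/T$ and $\delta D/T$. On one of them, therefore, $|B_{ij}|\ge c\Delta$. Let each site of the infinite lattice have $z$ bonds of that type. For $L\ge L_0$ the grain contains at least $zN/2$ such ordered bonds.

Call a bond good if $|h_i|,|h_j|\le4k$. Since $|h|^2\le k^2N$, at most $N/16$ sites violate this bound. Every configuration thus has at least $3zN/8$ good ordered bonds of the chosen type.

Now fix all spins except $\sigma_j$, and suppose that $(i,j)$ is good for one value of $\sigma_j$. Each value then has conditional probability at least $\frac12e^{-8k}$, and $\chi_i\ge e^{-12k}$ for both. The two values of $g_i$ differ by $2|B_{ij}|$, so $g_i^2\ge B_{ij}^2$ for at least one. Hence

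$$\langle\chi_ig_i^2\rangle\ge\tfrac12e^{-20k}B_{ij}^2\,{\rm Prob}\{(i,j)\text{ is good}\}.$$

Summing over bonds and dividing by $z$ gives $\mathcal E\ge ce^{-20k}N\Delta^2$. Since $k\le CM/T$, Eqs. (3.2) and (3.3) prove Eq. (3.1).

### B. Ambiguity without the dipolar interaction

The argument above stops at $m=24$. The three types there have multiplicities $6,12,6$ and $(\mathbf e_0\cdot\mathbf r)^2=64,16,0$. The combination of couplings $(1,-2,3)$ is orthogonal to every radial exchange.

For $D=0$ the loss of information can be complete. Consider two models with the same coupling $J_0>0$. In the first it acts only on bonds of type $(6,6,0)$, and in the second only on bonds of type $(2,2,8)$. Both vectors lie in $\Lambda$ and have $m=72$.

The bonds at the origin are the three permutations of the given vector and their negatives. Each model therefore splits into independent Ising models on simple cubic graphs. Correlations between components vanish by spin reversal. Within a component they converge, as $L\to\infty$, to those of the simple cubic model with free boundaries, by the Griffiths inequalities.

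The rotation by $\pi$ about $\mathbf e_0$ maps $(6,6,0)$ to $(2,2,8)$, and likewise for their permutations. It preserves both $r$ and $\mathbf e_0\cdot\mathbf r$. We conclude that *the two models have the same limiting $a_m$ and $b_m$ for every $m$ and at every temperature.*

### C. Exchange of arbitrary range

Our main result is that no such pair exists when the dipolar interaction is present.

**Result 2.** *Let $J,J'$ be any symmetric exchanges of range at most $R$. Suppose $|J|,|J'|\le M$, $0\le D,D'\le M$ and $D+D'\ge1/M$. For $L\ge L_0(R)$ and $T\ge T_0(R,M)$,*

$$\frac{|\delta D|}T+\frac{|\delta J|}{T^2}\le C\,\|I-I'\|_* ,\tag{3.4}$$

*where $C$ depends only on $R$, $M$ and $\omega$.*

For a fixed grain, the restriction to high temperature can be exchanged for a few more patterns.

**Result 3.** *Let $L\ge L_0(R)$, and let $n$ be the number of constants, including $D$. For almost every $(T_1,\dots,T_{2n+1})\in(0,\infty)^{2n+1}$, the patterns at these temperatures distinguish every two Hamiltonians of range at most $R$ with $D,D'>0$.*

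Both are proved in the next section.

## IV. Analysis of the dipolar interference term

### A. High-temperature expansion

The dipolar interaction is not absolutely summable, so we use a spectral criterion. Eldan, Koehler and Zeitouni [12] proved that an Ising weight $\exp(\frac12\sigma\cdot W\sigma)$ with $0\le W<1$ satisfies

$$(1-\|W\|)\,{\rm Var}F\le\sum_i\langle\chi_i(\nabla_iF)^2\rangle .$$

Adding a multiple of the identity to $K$ does not change the state. For $k\le1/4$, therefore,

$$ {\rm Var}F\le2\langle|\nabla F|^2\rangle .\tag{4.1}$$

Applying Eq. (4.1) to $x\cdot\sigma$ and then to its square gives $\langle(x\cdot\sigma)^4\rangle\le C|x|^4$. In particular $\langle h_i^4\rangle\le Ck^4$.

In this subsection let $A,B$ be any symmetric matrices with zero diagonal and norm at most one. Let $A'$ be the off-diagonal part of $KA+AK$, so that $\|A'\|\le4k$. Then

$$2F_A=\mathcal LF_A+{\rm tr}KA+F_{A'}+\rho,\qquad\rho=\sum_i(\tau_i-h_i)(A\sigma)_i .\tag{4.2}$$

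The function $f(h)=\tanh h-h$ obeys $|f|\le h^2$, $|f'|\le|h|$ and $|f''|\le1$. The fourth-moment bound and Eqs. (2.7) and (4.1) therefore give

$$\langle\rho\rangle=O(Nk^2),\qquad{\rm Var}\,\rho=O(Nk^4).$$

Averaging Eq. (4.2) shows first that $\langle F_A\rangle=O(Nk)$. Applying this bound to $A'$, we obtain

$$\langle F_A\rangle=\tfrac12{\rm tr}KA+O(Nk^2).\tag{4.3}$$

Next we take the covariance of Eq. (4.2) with $F_B$. By Eq. (4.1), ${\rm Var}F_B\le2N$, so

$$2\,{\rm Cov}(F_A,F_B)=\sum_i\langle\chi_i(A\sigma)_i(B\sigma)_i\rangle+{\rm Cov}(F_{A'},F_B)+O(Nk^2).$$

Replacing $\chi_i$ by one costs $O(Nk^2)$. By Eq. (4.3), the first term is then ${\rm tr}AB+{\rm tr}AKB+O(Nk^2)$. The second is $O(Nk)$ by Eq. (4.1).

It follows that ${\rm Cov}(F_A,F_B)=\frac12{\rm tr}AB+O(Nk)$. Applied to $A'$, this shows that the second term is ${\rm tr}AKB+O(Nk^2)$. Restoring the norms, we have

$$ {\rm Cov}(F_A,F_B)=\tfrac12{\rm tr}AB+{\rm tr}AKB+O\!\left(Nk^2\|A\|\|B\|\right).\tag{4.4}$$

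### B. Lattice triangles

We need triangles that fit into $\mathbb Z^3$ in essentially one way. The idea goes back to Gauss's theory of sums of three squares [13], and we give the arguments in full.

Let $\mathbf u=\gamma\mathbf u_0$ be a nonzero integer vector, where $\gamma$ is the greatest common divisor of its components. We write $\gamma_{\rm odd}$ for the odd part of $\gamma$.

**Existence.** *Let $\mathbf c\in\mathbb Z^3$ with $2\mathbf c\in\Lambda$. There is $\mathbf s\in\mathbf c+\Lambda$ such that*

$$|\mathbf u_0\times\mathbf s|^2=2^\eta p,\qquad p\text{ an odd prime},\quad p>u^2 .\tag{4.5}$$

Choose a basis $\mathbf u_0,\mathbf x_1,\mathbf x_2$ of $\mathbb Z^3$ with $\mathbf c\in\mathbb Z\mathbf u_0+\kappa\mathbf x_1$. Adding a multiple of $4\mathbf x_1$ to $\mathbf c$, we may assume $\kappa\in\{-1,1,2,4\}$. Put $\mathbf s=\zeta_1\mathbf c+2^\xi\zeta_2\mathbf x_2$. Then $|\mathbf u_0\times\mathbf s|^2$ is a positive definite binary form in $\zeta_1,\zeta_2$.

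The vectors $\mathbf u_0\times\mathbf x_1$ and $\mathbf u_0\times\mathbf x_2$ are independent modulo every prime, because their vector product is $\pm\mathbf u_0$. A nondegenerate ternary quadratic form over a field of characteristic other than two cannot vanish on a plane. No odd prime therefore divides all coefficients of the binary form.

For large $\xi\ge2$, division by a power of two leaves a primitive form congruent to $\zeta_1^2$ modulo 2. Every primitive positive definite binary form represents infinitely many primes [14]. An odd value forces $\zeta_1$ to be odd, and then $\mathbf s\in\mathbf c+\Lambda$.

**Rigidity.** *Let $\mathbf v\in\mathbb Z^3$ satisfy Eq. (4.5) in place of $\mathbf s$. Let $\mathbf u',\mathbf v'\in\mathbb Z^3$ have the same lengths and scalar product as $\mathbf u,\mathbf v$, and let $\gamma'$ be the greatest common divisor of the components of $\mathbf u'$. Then $\gamma'_{\rm odd}$ divides $\gamma_{\rm odd}$. If they are equal, $(\mathbf u',\mathbf v')=(O\mathbf u,O\mathbf v)$ for some $O\in O_h$.*

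The first assertion holds because $\gamma'^2$ divides $|\mathbf u'\times\mathbf v'|^2=\gamma^22^\eta p$.

For the second, put $\mathbf u_0'=\mathbf u'/\gamma$, which has only powers of two in its denominators. Define

$$\mathbf w=\mathbf u_0\times\mathbf v,\qquad\mathbf y=\mathbf w\times\mathbf u_0=u_0^2\mathbf v-(\mathbf u_0\cdot\mathbf v)\mathbf u_0,$$

and define $\mathbf w',\mathbf y'$ likewise. The two rational orthogonal maps

$$O_\pm:(\mathbf u_0,\mathbf v,\mathbf w)\mapsto(\mathbf u_0',\mathbf v',\pm\mathbf w')$$

send $\mathbf y$ to $\mathbf y'$. Since $\det(\mathbf u_0,\mathbf v,\mathbf w)=2^\eta p$, their denominators contain only the primes $2$ and $p$.

We now work over the ring of rationals with denominator prime to $p$. The orthogonal triple $\mathbf u_0,\mathbf y,\mathbf w$ has determinant $\pm u_0^2w^2$, so it spans a submodule of index $p$. The full module is obtained by adjoining one vector

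$$\mathbf z=(\alpha_0\mathbf u_0+\alpha_1\mathbf y+\alpha_2\mathbf w)/p .$$

Integrality of $\mathbf z\cdot\mathbf u_0$ gives $\alpha_0\equiv0$, and integrality of $z^2$ gives $\alpha_1^2u_0^2+\alpha_2^2\equiv0\pmod p$. We may thus take $\mathbf z=(\mathbf y+\alpha\mathbf w)/p$ with $\alpha^2\equiv-u_0^2$. The primed triple gives the same congruence, so $\alpha'\equiv\pm\alpha$.

One of $O_\pm$ consequently has no $p$ in its denominators. Its columns are unit vectors whose denominators are powers of two. If three integer squares sum to a multiple of four, all are even. The columns are therefore signed coordinate vectors, as claimed.

### C. Separation of the exchange constants

For a shell $m>4R^2$, write $a_m$ or $b_m$ as $\Gamma_A=\langle\sigma\cdot A\sigma\rangle/N$, with $A$ read from Eq. (2.4). For a number $\lambda$ and a symmetric exchange $X$ of range at most $R$, define

$$\Phi_A(\lambda,X)=\lim_{L\to\infty}\frac1N{\rm tr}\,[A(\lambda+2X)G].\tag{4.6}$$

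This is a finite sum over triples of sites $(i,l,j)$ with $i$ in one unit cell. We show that *if all $\Phi_A(\lambda,X)$ vanish, then $X=0$ and $\lambda=0$.*

Suppose that a solution has $X\ne0$. The equations have algebraic coefficients and finitely many unknowns, so finitely many of them imply the rest. There is then a solution with $X\neq0$ whose entries lie in a number field $\mathbb K$, and we fix it. The equation for $a_m$ reads

$$\sum_{m'}\frac{E(m,m')}{m'^{\,5/2}}=0,\tag{4.7}$$

$$E(m,m')=\sum_{r_{ij}^2=m,\ r_{lj}^2=m'}(\mathbf e_i\cdot\mathbf e_j)(\lambda+2X)_{il}\,P_{lj}(\mathbf r_{lj})\in\mathbb K .$$

**Choice of a triangle.** Among the longest bond vectors on which $X\ne0$, choose $\mathbf u$ with the smallest $\gamma_{\rm odd}$. There are two cases.

- If $\mathbf u\notin\Lambda$, it joins two sublattices $\mu\ne\nu$ with one coupling $x\ne0$. We take $\mathbf c=0$.
- If $\mathbf u\in\Lambda$, it carries four couplings $x_0,\dots,x_3$, one for each sublattice, which are not all zero. Some pair $\mu\ne\nu$ then has $x_\mu+x_\nu\ne0$. We take $\mathbf c=\mathbf d_\mu-\mathbf d_\nu$.

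Choose $\mathbf s\in\mathbf c+\Lambda$ by Eq. (4.5). For a large integer $t$ put

$$\mathbf v=\mathbf s+2t\mathbf u,\qquad m=v^2,\qquad m'=|\mathbf v-\mathbf u|^2 .$$

The vector $\mathbf v$ also lies in $\mathbf c+\Lambda$ and satisfies Eq. (4.5).

**Isolation of one term.** As a polynomial in $t$, $m'$ is a quadratic without real roots. We use the following theorem, due in a stronger form to Erdős [15]. If an integer polynomial $q$ of degree greater than one is irreducible over $\mathbb Q$, the greatest prime factor of $q(1)\cdots q(x)$, divided by $x$, tends to infinity.

There is thus a sequence $t\to\infty$ along which $m'$ has a prime factor $\ell$ with $\ell/t\to\infty$. Every other integer $m''$ occurring in Eq. (4.7) satisfies $|\sqrt{m''}-\sqrt m|\le R$, and hence $|m''-m'|=O(t)$. Also $m'=O(t^2)$.

For large $t$ in the sequence, $\ell$ divides $m'$ exactly once, divides no other $m''$, and is odd and unramified in $\mathbb K$. The field generated by $\mathbb K$ and all the other $\sqrt{m''}$ is then unramified at $\ell$, so it cannot contain $\sqrt{m'}$. Equation (4.7) forces

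$$E(m,m')=0 .\tag{4.8}$$

**Evaluation of that term.** Take a triple contributing to $E(m,m')$, with $\mathbf u'=\mathbf r_l-\mathbf r_i$ and $\mathbf v'=\mathbf r_j-\mathbf r_i$. We have $u'\le u$ by the choice of $\mathbf u$. The triangle inequality gives $u'\ge\sqrt m-\sqrt{m'}$, and the right side tends to $u$. Squared lengths are integers, so $u'=u$ for large $t$. In particular $\lambda$ does not contribute.

The pairs $(\mathbf u',\mathbf v')$ and $(\mathbf u,\mathbf v)$ now have the same lengths and scalar product. By rigidity and the minimality of $\gamma_{\rm odd}$, they are related by $O_h$.

By symmetry, all distinct images of $(\mathbf u,\mathbf v)$ contribute equally. For the pair $(\mathbf u,\mathbf v)$ itself, the site $i$ can lie on exactly the sublattices $\mu$ and $\nu$. Thus $E(m,m')$ is a positive integer times

$$12x\,P_{\mu\nu}(\mathbf v-\mathbf u)\qquad\text{or}\qquad-2(x_\mu+x_\nu)\,P_{\mu\nu}(\mathbf v-\mathbf u)$$

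in the first or second case, respectively.

For $\mu\ne\nu$, the form $P_{\mu\nu}$ is equivalent under $O_h$ to $4r_1^2-2r_2^2-2r_3^2-6r_2r_3$, with eigenvalues $4$, $-5$ and $1$. It is nondegenerate, so it cannot vanish on the plane of $\mathbf s$ and $\mathbf u$. Hence $P_{\mu\nu}(\mathbf v-\mathbf u)$ is a nonzero polynomial in $t$. This contradicts Eq. (4.8), and we conclude that $X=0$.

Finally, $\Phi_A(\lambda,0)$ for $b_m$ is a positive multiple of $\lambda\sum P_{ij}^2$, summed over the shell. The sum is nonzero on any shell containing a vector $(2t,2t,0)$, so $\lambda=0$.

The unknowns form a finite-dimensional space. There is therefore a finite set $\mathcal A$ of the matrices $A$, depending only on $R$, such that

$$|\lambda|+|X|\le C\max_{A\in\mathcal A}|\Phi_A(\lambda,X)| .\tag{4.9}$$

### D. Determination of the Hamiltonian

We now prove Result 2. For $T\ge T_0$ we have $k\le1/4$ on the segment from $K'$ to $K$. Let a bar denote the mean of the primed and unprimed values. Integrating Eq. (4.4) along the segment gives

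$$\Gamma_A-\Gamma_A'=\frac1N\left[{\rm tr}AB+2\,{\rm tr}A\bar KB\right]+O\!\left(\|B\|/T^2\right).\tag{4.10}$$

Since $m>4R^2$, both ${\rm tr}A\,\delta J$ and ${\rm tr}A\bar J\,\delta J$ vanish. The term ${\rm tr}AG\,\delta J$ survives, and this is the interference of the exchange with the dipolar tail.

Put $\lambda=\delta D/T$ and $X=\bar D\,\delta J/T^2$. All other contributions to Eq. (4.10) are $O(|\delta D|/T^2+|\delta J|/T^3)$. Using $\bar D\ge1/(2M)$, we find for $A\in\mathcal A$

$$|\Gamma_A-\Gamma_A'-\Phi_A(\lambda,X)|\le\left(\epsilon_L+\frac CT\right)(|\lambda|+|X|).$$

Here $\epsilon_L\to0$ is the surface correction to Eq. (4.6), which depends only on $R$ and $L$. For $L\ge L_0(R)$ and $T\ge T_0(R,M)$, the right side is absorbed in Eq. (4.9). Therefore

$$|\lambda|+|X|\le C\max_{A\in\mathcal A}|\Gamma_A-\Gamma_A'|\le C\,\|I-I'\|_* ,\tag{4.11}$$

which is Eq. (3.4).

Result 3 follows by a dimension count of the kind used by Sontag [16]. For a fixed grain, $\Gamma=(\Gamma_A)_{A\in\mathcal A}$ is real analytic in the constants and in $T>0$. By Eq. (4.11), two distinct Hamiltonians with $D,D'>0$ have different $\Gamma$ at large $T$. Their values of $\Gamma$ thus agree only at a discrete set of temperatures.

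Consider the set of all $(J,D,J',D',T_1,\dots,T_{2n+1})$ for which the Hamiltonians differ but $\Gamma=\Gamma'$ at all $2n+1$ temperatures. It is a real analytic subset of an open set, and so a countable union of analytic manifolds. Its projection onto the $2n$ constants has countable fibers, so each manifold has dimension at most $2n$. Its projection onto the $2n+1$ temperatures therefore has measure zero.

### E. Application to Ho$_2$Sn$_2$O$_7$

With $a=10.381$ Å [3], the eight distances covered by Result 1 extend to $12.2$ Å. At any temperature of that experiment, the ideal equilibrium pattern fixes $D$ and all ten exchange constants, given that the exchange has this range. In particular, no choice of these constants with $D=0$ reproduces the pattern of a model with $D=1.4$ K. This makes the distinction between dipolar and exchange-only models in Ref. [3] independent of mean field theory.

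Two practical features are easily included.

- An unknown intensity scale is fixed by Eq. (2.5) with $\phi$ supported in $r<1$, since only the terms $i=j$ then contribute.
- The region $Q>Q_{\max}$ contributes at most $CQ_{\max}^{3-\omega}$ to $\|I-I'\|_*$, by the Parseval argument of Sec. II B.

We can also justify the mean field fit at high temperature. In the Ising limit, with $3T_{\rm MF}=T$, the formula of Ref. [3] replaces $\langle\sigma_i\sigma_j\rangle$ by $[(1-K)^{-1}]_{ij}$. The resulting $\Gamma^{\rm MF}$ also obeys Eq. (4.10), and hence the first inequality of Eq. (4.11). Integration from $K=0$ shows that $\Gamma-\Gamma^{\rm MF}=O(T^{-3})$.

Now take any constants within the bounds of Result 2 whose $\Gamma^{\rm MF}$ fits the exact $\Gamma$ at least as well as that of the true constants. They differ from the true constants by

$$|\delta D|=O(T^{-2}),\qquad|\delta J|=O(T^{-1}).\tag{4.12}$$

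This holds for exchange of any fixed range.

## V. Discussion

At order $1/T$, a powder pattern contains only two averages of the couplings in each shell. At order $1/T^2$, each exchange bond is also combined with dipolar bonds reaching every distant shell. These terms are linear in the exchange, and they depend on the direction of the bond as well as its length. The dipolar tail acts as a known reference, much as a heavy atom does in crystallography. The example of Sec. III B shows that the hypothesis of a nonzero dipolar term cannot be dropped.

Once the Hamiltonian is determined, so is the single-crystal pattern. This gives a basis, within the present class of models, for the observation of Paddison and Goodwin [17] that three-dimensional scattering can be reconstructed from powder data.

The results have several limitations. They concern Ising spins in equilibrium, and so need not apply to the hysteretic data of Ho$_2$Sn$_2$O$_7$ below $1.4$ K. We have not evaluated $C$, $T_0$ or the set $\mathcal A$, and the precision needed to resolve the nonradial constants may be very high. We have not refitted any data and propose no new value of $J_1$.

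Result 3 concerns a fixed grain and carries no stability bound. Whether a single pattern at an arbitrarily low temperature determines nonradial exchange remains open.

## VI. Conclusion

We have proved that powder neutron scattering determines the Hamiltonian of dipolar spin ice. One pattern at any temperature fixes the dipolar constant and the ten exchange constants of the first eight distances. Exchange of any finite range is fixed by one pattern at high temperature or, for a given large grain, by patterns at almost any $2n+1$ temperatures. The latter two statements rest on the dipolar interaction, without which different Hamiltonians can have identical bulk powder correlations at all temperatures.
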